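\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\def\map{\longrightarrow}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\St{\operatorname{St}}
\def\EU{\operatorname{EU}}
\def\sr{\operatorname{sr}}
\def\tr{\operatorname{tr}}
\def\ch{\operatorname{ch}}
\def\NN{\mathcal N}
\def\CP{\mathbb{CP}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\title[Multiple commutator formulas over arbitrary rings]
{Multiple commutator formulas over arbitrary rings:\\ two factors suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vavilov and Zhang proved that over any associative ring $R$ a multiple
commutator of elementary subgroups of $\GL(n,R)$, $n\ge 4$, is a double
commutator. We prove this for all $n\ge 3$, which is the best possible
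range. Moreover, all factors but one may be replaced by arbitrary subgroups
satisfying the birelative commutator formula. In particular, over every
ring the general multiple commutator formula for congruence subgroups is
equivalent to the absolute standard commutator formula. We also settle
the case $n=3$ for elementary unitary groups. Finally, we show that for
every $n\ge 3$ the stability map of $[E(n,A),E(n,B)]/E(n,R,AB+BA)$ can
fail to be injective, even for a smooth commutative algebra. This answers
three questions of Vavilov and Zhang.
\end{abstract}

\maketitle


\section{Introduction}

In this paper we show that multiple commutator formulas in $\GL(n,R)$,
$n\ge 3$, require no hypothesis beyond their own case of two factors.

Let $R$ be an associative ring with 1, and put $A\circ B=AB+BA$ for
two-sided ideals $A,B$. Call a subgroup $G$ {\it standard of level\/} $I$
if $E(n,I)\le G\le\GL(n,R,I)$ and
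\begin{equation}\label{standard}
[G,E(n,R,X)]=[E(n,I),E(n,X)]\qquad\text{for all } X\unlhd R.
\end{equation}
Our main result, Theorem~\ref{main}, says that for $n\ge 3$ and standard
subgroups $G_i$ of levels $I_i$, at least one of which lies in the
corresponding group $E(n,R,I_i)$, one has
\begin{equation}\label{formula}
[\![G_1,\ldots,G_m]\!]=
[E(n,I_1\circ\ldots\circ I_s),E(n,I_{s+1}\circ\ldots\circ I_m)]
\end{equation}
for every arrangement of brackets with cut point $s$. Condition
\eqref{standard} is itself an instance of \eqref{formula}, with $m=2$.
It holds over every ring for $E(n,I)$, for $E(n,R,I)$, and even for
$E(n,R,I)\GL(n-1,R,I)$.

Birelative commutator formulas go back to Bass \cite{Bass} and to Mason
and Stothers \cite{MS}. Outside the stable range, \eqref{formula} was
known in two main situations. For quasi-finite rings and congruence
subgroups it is due to Hazrat and Zhang \cite{HZ}, see also \cite{HVZ};
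the proof uses localisation. For arbitrary rings, $G_i=E(n,I_i)$ and
$n\ge 4$ it is the main theorem of Vavilov and Zhang \cite{VZ}. They move
two elementary commutators to disjoint positions, and this takes four
indices. The case $n=3$ is Problem~1 of \cite{VZ}. It is left open in the
sequels \cite{VZincl,VZcur}, and so is its unitary counterpart in
\cite{VZun}.

Theorem~\ref{main} contains both results and solves that problem. It also
extends the formula for congruence subgroups to every ring satisfying the
absolute standard commutator formula, for instance to von Neumann regular
rings and Banach algebras. The unitary problem is solved in
Theorem~\ref{unitary}.

Problem~2 of \cite{VZ} suggests a stronger statement than the case $n=3$.
It asks for the relations among elementary commutators in
$$ Q(n,A,B)=[E(n,A),E(n,B)]/E(n,R,A\circ B), $$
and whether they depend on $n\ge 3$. Independence would have solved
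Problem~1. In Theorem~\ref{unstable} we show that independence is false:
new relations can appear at every step from $n$ to $n+1$.

The proof of Theorem~\ref{main} is elementary. We start from the generation
theorem of \cite{VZrev} and show that, up to controlled errors, the
commutator of a suitable matrix with a transvection depends on a single
entry of that matrix. This lets us compare $[{}^gu,v]$ with
$[u,{}^{g^{-1}}v]$ for transvections $u,v$ without factorising $g$.
Theorem~\ref{unstable} rests on a parity property of Chern classes.

In \S\S~2--3 we fix notation and collect preliminary facts. In \S~4 we
state the main theorem and reduce it to two lemmas on triple commutators,
which are proved in \S\S~5--6. Unitary groups are treated in \S~7 and the
groups $Q(n,A,B)$ in \S~8. In \S~9 we discuss sharpness and what remains
open. Results of Vavilov and Zhang are numbered as in the arXiv versions.


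\section{Multiple commutators}

We write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$, so that
$$ [xy,z]={}^x[y,z]\cdot[x,z],\qquad [x,yz]=[x,y]\cdot{}^y[x,z]. $$
The three subgroups lemma will be used for normal subgroups $F,H,K$ of a
group, in the form
$$ [[F,H],K]\le [F,[H,K]]\cdot[H,[F,K]]. $$

As in \cite{VZ}, the symbol $[\![G_1,\ldots,G_m]\!]$ denotes a commutator
of the subgroups $G_1,\ldots,G_m$ with some arrangement of brackets. For
$m\ge 2$ it has the form
$$ \big[\,[\![G_1,\ldots,G_s]\!],\,[\![G_{s+1},\ldots,G_m]\!]\,\big], $$
and $s$ is its {\it cut point\/}. The product $\circ$ of ideals is not
associative. It is always bracketed in the same way as the commutator under
consideration.


\section{Relative subgroups}

Throughout, $n\ge 3$ and ideals are two-sided. The entries of
$g\in\GL(n,R)$ and $g^{-1}$ are $g_{ij}$ and $g'_{ij}$, the identity matrix
is $e$, and $t_{ij}(a)=e+ae_{ij}$ for $i\neq j$. The {\it elementary
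commutators\/} are
$$ y_{ij}(a,b)=[t_{ij}(a),t_{ji}(b)]=y_{ji}(b,a)^{-1}. $$
The group $E(n,A)$ is generated by all $t_{ij}(a)$, $a\in A$, its normal
closure in $E(n,R)$ is $E(n,R,A)$, and $\GL(n,R,A)$ is the kernel of
reduction modulo $A$. We abbreviate
$$ E=E(n,R),\qquad E_A=E(n,R,A),\qquad E_{A,B}=[E(n,A),E(n,B)]. $$
If $x,y$ are matrices over $A,B$, respectively, then $e+x$ and $e+y$
commute modulo $A\circ B$. Hence
\begin{equation}\label{level}
[\GL(n,R,A),\GL(n,R,B)]\le\GL(n,R,A\circ B).
\end{equation}

The proof of Theorem~\ref{main} uses two results from the literature. The
first is due to Stein, Tits and Vaserstein, see \cite{Vas}.

\begin{lemma}\label{STV}
The group $E_A$ is generated by the elements ${}^{t_{ji}(r)}t_{ij}(a)$,
where $i\neq j$, $a\in A$, $r\in R$.
\end{lemma}

The second is \cite{VZrev}, Theorems 1 and 2; see also \cite{VZ},
Lemmas 3--5.

\begin{lemma}\label{gen}
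One has $E_{A,B}=[E_A,E_B]$. This group is generated by its subgroup
$E_{A\circ B}$ and the elements $y_{12}(a,b)$, $a\in A$, $b\in B$.
\end{lemma}

In particular, $E_{A,R}=[E_A,E]=E_A$.

Let $\NN\le\GL(n,R)$ be the intersection of the normalisers of all $E_X$,
$X\unlhd R$. The groups $E_A$ and $E_{A,B}$ are normal in $\NN$. Let $S(I)$
consist of those $g\in\NN\cap\GL(n,R,I)$ that act trivially on
$E_X/E_{I,X}$ for every $X\unlhd R$. Then $S(I)\unlhd\NN$, and a subgroup
$G$ is standard of level $I$ precisely when $E(n,I)\le G\le S(I)$.

Embed $\GL(n-1,R)$ in the upper left corner of $\GL(n,R)$ and set
$$ P(I)=E_I\cdot\GL(n-1,R,I). $$
The next lemma is essentially \cite{VZincl}, Theorem 5, together with
\cite{VZ}, Lemma 7. We include the short proof.

\begin{lemma}\label{P}
The set $P(I)$ is a subgroup of $S(I)$, and $E_{C,D}\le P(C\circ D)$.
Consequently, $[E_I,E_{C,D}]\le E_{I,C\circ D}$.
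\end{lemma}

\begin{proof}
Let $U_X$ and $U_X^-$ be generated by the $t_{in}(x)$ and by the
$t_{ni}(x)$, respectively, where $i<n$, $x\in X$. Both are normalised by
$\GL(n-1,R)$. Since $E=\langle U_R,U_R^-\rangle$ and $E_X$ is the normal
closure of $U_X$ in $E$, we get $\GL(n-1,R)\le\NN$.

For $g\in\GL(n-1,R,I)$ one has $[g,U_X]\subseteq U_{IX}$ and
$[g,U^-_X]\subseteq U^-_{XI}$. Taking $X=R$, we see that $g$ centralises
$E/E_I$. Thus $P(I)$ is a group normalised by $E$. Modulo $E_{I,X}$ it
centralises $U_X$, hence all $E$-conjugates of $U_X$, hence $E_X$. So
$P(I)\le S(I)$. The second claim follows from Lemma~\ref{gen}, because
$y_{12}(c,d)\in\GL(2,R,C\circ D)$.
\end{proof}


\section{Main theorem}

\begin{theorem}\label{main}
Let $R$ be an associative ring with $1$, let $n\ge 3$, $m\ge 2$, and let
$G_i\le\GL(n,R)$ be standard subgroups of levels $I_i$, $i=1,\ldots,m$.
Fix an arrangement of brackets with cut point $s$. Then
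$[\![G_1,\ldots,G_m]\!]$ is standard of level $I_1\circ\ldots\circ I_m$.
If $G_h\le E(n,R,I_h)$ for at least one $h$, then
$$ [\![G_1,\ldots,G_m]\!]=
[E(n,I_1\circ\ldots\circ I_s),E(n,I_{s+1}\circ\ldots\circ I_m)]. $$
\end{theorem}

We derive the theorem from two lemmas, valid for all ideals of all
associative rings and all $n\ge 3$. Their proofs are given in \S~6.

\begin{lemma}\label{first}
$[S(I),E_{C,D}]\le E_{I,C\circ D}$.
\end{lemma}

\begin{lemma}\label{second}
$[S(A),S(B)]\le S(A\circ B)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $m$. Write the commutator as $[G',G'']$, where $G'$ and
$G''$ are formed from the factors before and after the cut point. Put
$A=I_1\circ\ldots\circ I_s$ and $B=I_{s+1}\circ\ldots\circ I_m$. By
assumption or by induction, $G'$ and $G''$ are standard of levels $A$ and
$B$. Lemmas \ref{gen} and \ref{second} give
$$ E(n,A\circ B)\le E_{A,B}\le[G',G'']\le S(A\circ B), $$
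which proves the first claim. For the second we need
$[G',G'']\le E_{A,B}$. By symmetry we may assume $h>s$.
\par\smallskip
$\bullet$ If $s=m-1$, then $G''\le E_B$, and $[S(A),E_B]\le E_{A,B}$ by
definition.
\par\smallskip
$\bullet$ If $s<m-1$, then by induction $G''=E_{C,D}$ with $C\circ D=B$,
and Lemma~\ref{first} applies.
\end{proof}

With Lemma~\ref{P} we obtain an unconditional statement. Its case
$G_i=E(n,I_i)$ solves \cite{VZ}, Problem~1.

\begin{corollary}\label{elem}
Let $R$ be any associative ring with $1$ and let $n\ge 3$. Formula
\eqref{formula} holds whenever
$$ E(n,I_i)\le G_i\le E(n,R,I_i)\GL(n-1,R,I_i) $$
for all $i$, and $G_h\le E(n,R,I_h)$ for some $h$. In particular,
$$ \big[[E(3,A),E(3,B)],[E(3,C),E(3,D)]\big]=[E(3,A\circ B),E(3,C\circ D)]. $$
\end{corollary}

\begin{corollary}\label{equiv}
For an associative ring $R$ with $1$ and $n\ge 3$ the following are
equivalent.
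\par\smallskip
{\rm (a)} $[\GL(n,R,I),E(n,R)]=E(n,R,I)$ for all $I\unlhd R$.
\par\smallskip
{\rm (b)} Formula \eqref{formula} holds for all $m\ge 2$, all ideals $I_i$,
all arrangements of brackets and all subgroups
$E(n,I_i)\le G_i\le\GL(n,R,I_i)$ such that $G_h\le E(n,R,I_h)$ for some $h$.
\end{corollary}

\begin{proof}
Statement (a) is a special case of (b). Conversely, assume (a). Then $E$ is
normal in $\GL(n,R)$, hence so is every $E_X$. By the three subgroups lemma
and \eqref{level},
$$ [\GL(n,R,I),E_X]=[\GL(n,R,I),[E_X,E]]\le
[\GL(n,R,I\circ X),E]\cdot[E_I,E_X]=E_{I,X}. $$
(This step is the argument of Hong You, Vavilov and Stepanov, see
\cite{VS}.) Thus $S(I)=\GL(n,R,I)$, and Theorem~\ref{main} applies.
\end{proof}

Besides quasi-finite rings, condition (a) holds for rings that are von
Neumann regular modulo the Jacobson radical and for Banach algebras, by
results of Vaserstein \cite{VasN,VasB}.


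\section{Elementary commutators modulo $[E(n,I),E(n,C\circ D)]$}

The triple congruence of \cite{VZincl}, Theorem 1, moves a factor from $I$
between the arguments of an elementary commutator, modulo
$E(n,R,ICD+CDI+DIC)$. This modulus is too large for us, since $DIC$ need
not lie in $I\circ(C\circ D)$. The summand $DIC$ can be avoided if the
appropriate index is kept fixed.

Fix ideals $I,C,D$ and put $J=C\circ D$, $N=E_{I,J}$. By Lemma~\ref{P}, the
groups $E_I$ and $E_{C,D}$ commute modulo $N$. Therefore, for $u\in E_C$,
$v\in E_D$, $\alpha\in E_I\cap E_C$ and $\beta\in E_I\cap E_D$,
\begin{equation}\label{split}
[\alpha u,v]\equiv[u,v]\,[\alpha,v],\qquad
[u,\beta v]\equiv[u,v]\,[u,\beta]\pmod N.
\end{equation}
The factors $[\alpha,v]$ and $[u,\beta]$ lie in $E_I\cap E_{C,D}$, which is
central in $E_{C,D}$ modulo $N$. In particular, modulo $N$ the element
$y_{ij}(c,d)$ is additive in $c\in I\cap C$ for fixed $d\in D$, and additive
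in $d\in I\cap D$ for fixed $c\in C$.

\begin{lemma}\label{roll}
Let $x,x'\in I$, $c\in C$, $d\in D$. Modulo $N$ one has
\begin{align}
y_{ij}(xc,d)&\equiv y_{hj}(c,dx) &&\text{for } i,h\neq j,\label{r1}\\
y_{ij}(cx,d)&\equiv y_{ih}(c,xd) &&\text{for } j,h\neq i,\label{r2}\\
y_{ij}(xcx',d)&\equiv y_{pq}(c,x'dx) &&\text{for } i\neq j,\ p\neq q.\label{r3}
\end{align}
Moreover, $y_{ij}(c,d)\in N$ if $c\in CIC$ or $d\in DID$.
\end{lemma}

\begin{proof}
Let $i,j,h$ be distinct. Then
$$ {}^{t_{ih}(x)}[t_{hj}(c),t_{jh}(dx)t_{ji}(d)]=
[t_{ij}(xc)t_{hj}(c),t_{ji}(d)]. $$
Modulo $N$ the conjugation on the left has no effect. Apply \eqref{split}
to both sides and cancel $[t_{hj}(c),t_{ji}(d)]$. This gives \eqref{r1} for
$i\neq h$.

Keep $i,j,h$ distinct and put $a=xc$. As $ad\in I\circ J$, all transvections
with parameter $\pm ad$ lie in $N$. Conjugating
$t_{hi}(ad)=[t_{hj}(a),t_{ji}(d)]$ by $t_{ih}(1)$, we get
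\begin{align*}
e&\equiv[t_{ij}(a)t_{hj}(a),t_{ji}(d)t_{jh}(-d)]\\
&\equiv[t_{hj}(a),t_{jh}(-d)t_{ji}(d)]\cdot[t_{ij}(a),t_{ji}(d)t_{jh}(-d)]
\equiv y_{hj}(a,-d)\,y_{ij}(a,d).
\end{align*}
By the case already treated,
$y_{hj}(a,-d)\equiv y_{ij}(c,-dx)\equiv y_{ij}(c,dx)^{-1}$. So
$y_{ij}(xc,d)\equiv y_{ij}(c,dx)$, which completes \eqref{r1}. Interchanging
$C$ with $D$ and taking inverses gives \eqref{r2}.

The class of $y_{ij}(xcx',d)$ is independent of $i$ by \eqref{r1} and of $j$
by \eqref{r2}. Since $n\ge 3$, it is independent of the position altogether,
and
$$ y_{pq}(xcx',d)\equiv y_{pq}(cx',dx)\equiv y_{pq}(c,x'dx). $$
This proves \eqref{r3}. Finally, for $c_1,c_2\in C$ we apply \eqref{r1} with
$c_1x$ in place of $x$:
$$ y_{ij}(c_1xc_2,d)\equiv y_{ij}(c_2,dc_1x)\in E_{I\circ J}\le N. $$
The last claim follows by additivity and symmetry.
\end{proof}

For $I=R$ we recover the relations of \cite{VZ}, Lemmas 10 and 11. Namely,
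modulo $E_J$ the element $y_{ij}(c,d)$ is biadditive and independent of
$(i,j)$, and for $r,r'\in R$
\begin{equation}\label{balanced}
y_{ij}(rcr',d)\equiv y_{ij}(c,r'dr)\pmod{E_J}.
\end{equation}

The next lemma is our main tool. In it, and in Lemma~\ref{off}, the ideals
and the subgroup $N$ are again arbitrary.

\begin{lemma}\label{entry}
Let $K,D\unlhd R$, let $E_K\le\Gamma\le P(K)$, and let $N\unlhd\NN$ contain
$[\Gamma,E_{K,D}]$. Then for all $\alpha\in\Gamma$, $d\in D$ and $i\neq j$,
$$ [\alpha,t_{ji}(d)]\in y_{ij}(\alpha_{ij},d)\cdot E(n,K\circ D)\,N. $$
\end{lemma}

\begin{proof}
Fix $i,j,d$ and an index $h\neq i,j$. The group $E_{K,D}N/N$ is centralised
by $\Gamma$, and is abelian because $E_{K,D}\le\Gamma$. Let $Z$ be its
quotient by the image of $E(n,K\circ D)$. By Lemma~\ref{P} we have
$[\alpha,t_{ji}(d)]\in E_{K,D}$, so this commutator defines a homomorphism
$\chi:\Gamma\map Z$.

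The map $\psi(\alpha)=\chi(t_{ij}(\alpha_{ij}))$ is a homomorphism as well.
Indeed, $\alpha\mapsto\alpha_{ij}$ is additive modulo $K^2$, and $\chi$ kills
$t_{ij}(ab)=[t_{ih}(a),t_{hj}(b)]$ for $a,b\in K$. We must show that the
subgroup $\Gamma_0$ on which $\chi=\psi$ is all of $\Gamma$.
\par\smallskip
$\bullet$ Clearly, $t_{ij}(a),t_{ji}(a)\in\Gamma_0$ for $a\in K$.
\par\smallskip
$\bullet$ Suppose that the $i$-th row and column of $\alpha\in\Gamma$ are
those of $e$. Then $\alpha_{ij}=0$ and
$$ [\alpha,t_{ji}(d)]=\prod_{l\neq i}t_{li}\big((\alpha_{lj}-\delta_{lj})d\big)
\in E(n,KD). $$
So $\alpha\in\Gamma_0$. The same holds if the $j$-th row and column are
those of $e$; the commutator then lies in $E(n,DK)$. Hence $\Gamma_0$
contains $E(n,K)$ and all ${}^{t_{qp}(r)}t_{pq}(a)$ with $a\in K$, $r\in R$
and $\{p,q\}\neq\{i,j\}$.
\par\smallskip
$\bullet$ For $\{p,q\}=\{i,j\}$ we follow van der Kallen \cite{vdK83},
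Lemma 2.2, and write
$$ {}^{t_{qp}(r)}t_{pq}(a)=[t_{ph}(a)t_{qh}(ra),z],\qquad
z=t_{hq}(1)t_{hp}(-r). $$
This element lies in $\Gamma_0$, because
\begin{align*}
{}^zt_{ph}(a)&={}^{t_{hp}(-r)}t_{ph}(a)\cdot t_{hq}(ra)t_{pq}(-a),\\
{}^zt_{qh}(ra)&={}^{t_{hq}(1)}t_{qh}(ra)\cdot t_{hp}(rar)t_{qp}(rar)
\end{align*}
both do. By Lemma~\ref{STV}, $E_K\le\Gamma_0$.
\par\smallskip
$\bullet$ Any $\alpha\in\Gamma$ is congruent modulo $E_K$ to a matrix from
$\GL(n-1,R,K)$. Since $[P(K),E]\le E_K$, it is also congruent to any
conjugate of that matrix by a signed permutation matrix from $E$. One such
conjugate has trivial $i$-th row and column. So $\alpha\in\Gamma_0$.
\end{proof}

The error term in Lemma~\ref{entry} will be removed as follows.

\begin{lemma}\label{off}
For $I,J\unlhd R$ one has
$\big(E(n,I\cap J)\,E_{I,J}\big)\cap\GL(n,R,I\circ J)=E_{I,J}$.
\end{lemma}

\begin{proof}
The group $E(n,I\cap J)$ is abelian modulo $E_{I,J}$. So an element of the
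left hand side is congruent modulo $E_{I,J}$ to a product
$\prod_{i\neq j}t_{ij}(a_{ij})$, $a_{ij}\in I\cap J$, in which each position
occurs once. Modulo the ideal $I\circ J$ this matrix equals
$e+\sum a_{ij}e_{ij}$. By \eqref{level}, all $a_{ij}$ lie in $I\circ J$, and
the product lies in $E_{I,J}$. The reverse inclusion is \eqref{level}.
\end{proof}


\section{Triple commutators}

\begin{proof}[Proof of Lemma~\ref{first}]
Fix $g\in S(I)$ and put
$$ J=C\circ D,\qquad N=E_{I,J},\qquad T=E(n,I\cap J). $$
The elements $w\in E_{C,D}$ with $[g,w]\in N$ form a subgroup $H$. It
contains $E_J$ by the definition of $S(I)$. We have to prove that
$H=E_{C,D}$.
\par\smallskip
$\bullet$ Let $u=t_{pq}(c)$ and $v=t_{ji}(d)$, where $c\in C$, $d\in D$,
$p\neq q$, $i\neq j$. We first show that $w=[u,{}^{g^{-1}}v]$ lies in $H$.

Set $\alpha=[g,u]\in E_{I,C}$ and $\beta=[g^{-1},v]\in E_{I,D}$. Then
$w=[u,\beta v]$ and ${}^gw=[\alpha u,v]$. By \eqref{split},
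$$ [g,w]\equiv[\alpha,v]\,[u,\beta]^{-1}\pmod N. $$
Lemma~\ref{entry} applies with $K=I\circ C$ and $\Gamma=E_{I,C}$, since
$[\Gamma,E_{K,D}]\le[E_I,E_{C,D}]\le N$. Here $K\circ D\subseteq I\cap J$.
It also applies with $C$ and $D$ interchanged. Hence, in the abelian group
$(E_I\cap E_{C,D})/TN$,
\begin{equation}\label{lin}
[\alpha,v]\equiv y_{ij}(\alpha_{ij},d),\qquad
[u,\beta]\equiv y_{pq}(c,\beta_{qp}).
\end{equation}
Matrix multiplication gives
\begin{align*}
\alpha_{ij}&=g_{ip}cg'_{qj}-\delta_{ip}\delta_{qj}c-\delta_{qj}\,g_{ip}cg'_{qp}c,\\
\beta_{qp}&=g'_{qj}dg_{ip}-\delta_{ip}\delta_{qj}d-\delta_{ip}\,g'_{qj}dg_{ij}d.
\end{align*}
As $g'_{qp},g_{ij}\in I$, the last summands lie in $CIC$ and $DID$. By
Lemma~\ref{roll} they contribute nothing to \eqref{lin}. Write
$g_{ip}=\delta_{ip}+x$ and $g'_{qj}=\delta_{qj}+x'$ with $x,x'\in I$. The
remaining parts of $\alpha_{ij}$ and $\beta_{qp}$ are
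$$ \delta_{qj}\,xc+\delta_{ip}\,cx'+xcx'\qquad\text{and}\qquad
\delta_{qj}\,dx+\delta_{ip}\,x'd+x'dx. $$
Their contributions to \eqref{lin} agree term by term, by \eqref{r1},
\eqref{r2} and \eqref{r3}, respectively. Thus $[g,w]\in TN$. But
$[g,w]\in\GL(n,R,I\circ J)$ by \eqref{level}, so $[g,w]\in N$ by
Lemma~\ref{off}.
\par\smallskip
$\bullet$ Next we compute $w$ modulo $E_J$, a group which contains $TN$. We
have $[u,v]\equiv y_{pq}(c,\delta_{ip}\delta_{qj}d)$, because
$[u,v]\in E(n,J)$ unless $(i,j)=(p,q)$. Together with \eqref{split},
\eqref{lin} and the formula for $\beta_{qp}$, this yields
$$ w\equiv y_{12}(c,g'_{qj}dg_{ip})\pmod{E_J}. $$
Let $D_0$ be the set of $d\in D$ such that $y_{12}(c,d)\in H$ for all
$c\in C$. By biadditivity and \eqref{balanced}, it is a two-sided ideal of
$R$. We have shown that
\begin{equation}\label{D0}
g'_{qj}\,D\,g_{ip}\subseteq D_0\qquad\text{whenever } i\neq j,\ p\neq q.
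\end{equation}
\par\smallskip
$\bullet$ Let $d\in D$. For arbitrary indices $p,r$ put
$d_{pr}=d\,g_{1p}g'_{p1}\,g_{2r}g'_{r2}$. Since $n\ge 3$, we can choose
$q\neq p,r$. Every summand in
$$ d_{pr}=\sum_j g'_{qj}\,g_{jq}d\,g_{1p}g'_{p1}\,g_{2r}g'_{r2} $$
lies in $D_0$ by \eqref{D0}: use the factor $g_{1p}$ if $j\neq 1$, and the
factor $g_{2r}$ if $j=1$. Hence $d=\sum_{p,r}d_{pr}\in D_0$. So $H$ contains
all $y_{12}(c,d)$, and $H=E_{C,D}$ by Lemma~\ref{gen}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{second}]
Put $G=[S(A),S(B)]$ and $I=A\circ B$. The group $G$ is normal in $\NN$ and
lies in $\GL(n,R,I)$. Let $X\unlhd R$. We must show that $W=[G,E_X]$ is
contained in $N=E_{I,X}$.

Put $K=I\cap X$. The three subgroups lemma and Lemmas \ref{first} and
\ref{P} give
$$ W\le[S(A),E_{B,X}]\cdot[S(B),E_{A,X}]\le
E_{A,B\circ X}\cdot E_{B,A\circ X}\le P(K). $$
For $X=R$ this shows that $[G,E]\le E_{A,B}$. Since $E$ is perfect, it
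follows that
$$ [G,E]=[G,[E,E]]\le[[G,E],E]\le[E_{A,B},E]\le E_I. $$

Return to arbitrary $X$. As $[P(K),E_K]\le E_{K,K}\le N$, we can use
Lemma~\ref{entry} with $\Gamma=P(K)$ and $D=R$. Let $\alpha\in W$, $r\in R$
and $i\neq j$. By \eqref{level} we have $\alpha\in\GL(n,R,I\circ X)$, so
$y_{ij}(\alpha_{ij},r)\in N$. Lemmas \ref{entry} and \ref{off} now give
$$ [\alpha,t_{ji}(r)]\in\big(E(n,K)\,N\big)\cap\GL(n,R,I\circ X)=N. $$
Thus $[W,E]\le N$, and finally
$$ W=[G,[E_X,E]]\le[W,E]\cdot[[G,E],E_X]\le N\cdot[E_I,E_X]=N. $$
This proves the lemma and completes the proof of Theorem~\ref{main}.
\end{proof}


\section{Unitary groups}

Let $(R,\Lambda)$ be a form ring. For a form ideal $\mathfrak a$ we write
$\EU(\mathfrak a)$ for the relative elementary subgroup of level
$\mathfrak a$ in Bak's unitary group of degree $2n$. We refer to
\cite{VZun} for the unitary transvections $T_{ij}(a)$ and the symmetrised
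product of form ideals. The following statement is known for quasi-finite
rings \cite{HVZun}, and for $n\ge 4$ it is \cite{VZun}, Theorem~7. The
remaining case is Problem~3 of \cite{VZun}.

\begin{theorem}\label{unitary}
Let $(R,\Lambda)$ be any form ring, let $n\ge 3$, and let
$\mathfrak a_1,\ldots,\mathfrak a_m$ be form ideals. For every arrangement
of brackets with cut point $s$,
$$ [\![\EU(\mathfrak a_1),\ldots,\EU(\mathfrak a_m)]\!]=
[\EU(\mathfrak a_1\circ\ldots\circ\mathfrak a_s),
\EU(\mathfrak a_{s+1}\circ\ldots\circ\mathfrak a_m)]. $$
\end{theorem}

\begin{proof}
For $n\ge 3$ and $H=[\EU(\mathfrak a),\EU(\mathfrak b)]$ the following facts
are proved in \cite{VZun}, Theorems 1 and 6 and Lemma 13.
\par\smallskip
(i) The group $H$ is generated by its subgroup
$\EU(\mathfrak a\circ\mathfrak b)$, the short root commutators
$[T_{12}(a),T_{21}(b)]$ and the long root commutators
$[T_{i,-i}(a),T_{-i,i}(b)]$, with parameters of levels $\mathfrak a$ and
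$\mathfrak b$.
\par\smallskip
(ii) Modulo $\EU(\mathfrak a\circ\mathfrak b)$, each long root commutator is
congruent to one with any prescribed index $i$.
\par\smallskip
(iii) $[H,\EU(\mathfrak c)]=[\EU(\mathfrak a\circ\mathfrak b),\EU(\mathfrak c)]$
for every form ideal $\mathfrak c$.
\par\smallskip
By induction on $m$, on each side of the cut point we have either a single
group or a double commutator. In view of (iii), it suffices to prove
$[H,H']\le N$, where
$$ H'=[\EU(\mathfrak c),\EU(\mathfrak d)],\qquad
N=[\EU(\mathfrak a\circ\mathfrak b),\EU(\mathfrak c\circ\mathfrak d)]. $$
By (iii), modulo $N$ the group $H$ commutes with
$\EU(\mathfrak c\circ\mathfrak d)$, and $H'$ with
$\EU(\mathfrak a\circ\mathfrak b)$. So we need only compare a root commutator
of $H$ with one of $H'$, and we may move them as in (ii).
\par\smallskip
$\bullet$ If at least one of them is long, give it the index 3. If the other
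is long too, give it the index 1. The two elements then commute.
\par\smallskip
$\bullet$ If both are short, they come from $E(3,R)$ under the hyperbolic
embedding $t_{ij}(r)\mapsto T_{ij}(r)$, $1\le i\neq j\le 3$. Let $A,B,C,D$ be
the ideals underlying $\mathfrak a,\mathfrak b,\mathfrak c,\mathfrak d$. By
Corollary~\ref{elem}, the commutator of the two elements lies in the image of
$[E(3,A\circ B),E(3,C\circ D)]$, which is contained in $N$.
\end{proof}


\section{Dependence on the degree}

The stability map $Q(n,A,B)\map Q(n+1,A,B)$ is always surjective, by
\cite{VZrev}, Theorem~5. It is bijective for $n\ge\max(\sr(R)+1,3)$, by
\cite{HVZ}, Lemma~15. We show that no bound independent of $R$ exists. Let
$k\subset\mathbb C$ be the field of algebraic numbers.

\begin{theorem}\label{unstable}
For every $n\ge 3$ there are a smooth affine $k$-domain $R$ of dimension
$2n$ and a product $I$ of finitely many distinct maximal ideals of $R$ such
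that $Q(n,I,I)\map Q(n+1,I,I)$ is not injective. In other words, some
element of $[E(n,I),E(n,I)]$ lies in $E(n+1,R,I^2)$ but not in $E(n,R,I^2)$.
\end{theorem}

The ingredients of the proof are classical. The stable groups of level $I^2$
were studied through $K_2$ by Geller and Weibel \cite{GW}. The passage from
$K_2$ to loops is due to Milnor \cite{Milnor}, \S~7, and topology has long
served to detect unstable phenomena, see, for instance, \cite{vdK89}.

In this section rings are commutative $k$-algebras, differential forms are
taken over $k$, and $m\ge 3$ is the size of matrices. The Steinberg group
$\St(m,R)$ has generators $x_{ij}(a)$, and $K_2(m,R)$ is the kernel of
$\varphi:\St(m,R)\map E(m,R)$.

We need an explicit form of the map $d\log$ on $K_2$. The formula
$$ \sigma(g,h)=\tfrac12\tr(g^{-1}dg\wedge dh\,h^{-1}) $$
defines a 2-cocycle on $\GL(m,R)$ with values in $\Omega^2_R$. It vanishes
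on the unitriangular group associated with any ordering of the indices.
Each Steinberg relation takes place in one such group. So there is a unique
function $\omega:\St(m,R)\map\Omega^2_R$ with
$$ \omega(x_{ij}(a))=0,\qquad
\omega(xy)=\omega(x)+\omega(y)+\sigma(\varphi x,\varphi y). $$
It is natural in $R$ and $m$, and additive on $K_2(m,R)$. If $\varphi x$ and
$\varphi y$ commute, then
$\omega([x,y])=\sigma(\varphi x,\varphi y)-\sigma(\varphi y,\varphi x)$. In
particular, for a Steinberg symbol $\{f_1,f_2\}$, and for $a,b$ with $ab=0$,
\begin{equation}\label{values}
\omega(\{f_1,f_2\})=\frac{df_1}{f_1}\wedge\frac{df_2}{f_2},\qquad
\omega([x_{12}(a),x_{21}(b)])=da\wedge db.
\end{equation}
Put $\theta(g)=\tr\big((g^{-1}dg)^3\big)$. The form $(gh)^{-1}d(gh)$ is
conjugate to $g^{-1}dg+dh\,h^{-1}$. Expanding its cube gives the
Polyakov--Wiegmann identity $\theta(gh)=\theta(g)+\theta(h)-6\,d\sigma(g,h)$.
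As $\theta$ vanishes on transvections,
\begin{equation}\label{PW}
\theta(\varphi x)=-6\,d\omega(x)\qquad\text{for all } x\in\St(m,R).
\end{equation}

For the ideals we use, $Q(m,I,I)$ has the following description.

\begin{lemma}\label{pres}
If $R/I\cong k^r$, then $y_{12}(a,b)\mapsto da\wedge db$ defines an
isomorphism
$$ Q(m,I,I)\cong\Omega^2_R\big/\big(I\Omega^2_R+\omega(K_2(m,R))\big). $$
\end{lemma}

\begin{proof}
Put $L=R/I^2$ and $V=I/I^2$. Then $L=k^r\oplus V$ and
$$ \Omega^2_R/I\Omega^2_R=\Omega^2_L/V\Omega^2_L=\Lambda^2_{k^r}V. $$
We claim that $K_2(m,L)$ is generated by the elements
$[x_{12}(a),x_{21}(b)]$, $a,b\in V$, and that $\omega$ maps it
isomorphically onto this exterior square.

Since $L$ is semilocal, $K_2(m,L)=K_2(L)$ by \cite{vdK76}. So for the claim
we may assume $r=1$. The group $K_2(k)$ is torsion \cite{Garland} and
uniquely divisible (\cite{Weibel}, III.6.4), hence trivial. By
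\cite{Weibel}, III.5.11.1, the group $K_2(L)$ is therefore generated by the
Dennis--Stein symbols $\langle a,b\rangle$, $a\in V$, $b\in L$. These satisfy
$$ \langle a,b\rangle=\langle b,a\rangle^{-1},\quad
\langle a,b\rangle\langle a,c\rangle=\langle a,b+c-abc\rangle,\quad
\langle a,bc\rangle=\langle ab,c\rangle\langle ca,b\rangle. $$
For $a\in V$, $c\in k$ the symbol $\langle a,c\rangle$ comes from $K_2$ of
the dual numbers over $k$. By \cite{vdK71} that group is
$K_2(k)\oplus\Omega^1_{k/\mathbb Z}=0$. So the symbols with $a,b\in V$
suffice. They are biadditive, $k$-balanced and skew-symmetric, and thus
define a surjection $\Lambda^2_kV\map K_2(L)$. Up to inversion they are the
commutators $[x_{12}(a),x_{21}(b)]$. The claim now follows from
\eqref{values}.

The kernel of $\St(m,R)\map\St(m,L)$ is the normal closure of the
$x_{ij}(a)$, $a\in I^2$. Hence $E(m,R)/E(m,R,I^2)$ is the quotient of
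$\St(m,L)$ by the image of $K_2(m,R)$. By Lemma~\ref{gen} and the claim, its
subgroup $Q(m,I,I)$ is the cokernel of $K_2(m,R)\map K_2(m,L)$, and the
lemma follows.
\end{proof}

\begin{lemma}\label{top}
For every $n\ge 3$ there are a smooth affine $k$-domain $R$ of dimension
$2n$ and $\xi\in K_2(n+1,R)$ such that $\omega(\xi)\notin\omega(K_2(n,R))$.
\end{lemma}

\begin{proof}
Let $Y\cong\GL_{n+1}/(\GL_1\times\GL_n)$ be the $k$-variety of idempotent
matrices $p$ of size $n+1$ and rank one. It is affine, smooth and
irreducible of dimension $2n$. The Hermitian idempotents form a submanifold
$M=\CP^n$ of $Y(\mathbb C)$.
\par\smallskip
$\bullet$ By a {\it loop of size\/} $m$ we mean a continuous map
$\gamma:M\times[0,1]\map\GL(m,\mathbb C)$ equal to $e$ for $t=0,1$. It is the
clutching function of a bundle $\mathcal V$ of rank $m$ on $M\times S^2$,
trivial over $M\times\{\mathrm{pt}\}$. Let $u,v$ generate $H^2(M,\mathbb Z)$
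and $H^2(S^2,\mathbb Z)$. By Bott periodicity, and since $K^0(M)$ is spanned
by line bundles,
$$ \ch(\mathcal V)=m+v\sum_j a_j\exp(ju) $$
for finitely many integers $a_j$. All Chern classes of positive degree are
multiples of $v$, and $v^2=0$. So Newton's formulas give
$$ c_{q+1}(\mathcal V)=(-1)^q\Big(\sum_j a_jj^q\Big)\,vu^q. $$
Define the homotopy invariant $\deg\gamma=\sum_j a_jj$, so that
$\ch_2(\mathcal V)=\deg\gamma\cdot vu$. If $m=n$, then
$c_{n+1}(\mathcal V)=0$, whence $\sum_j a_jj^n=0$. Since
$j^n\equiv j\pmod 2$, {\it every loop of size $n$ has even degree}.

On the other hand, consider the Bott loop
$$ b(p,t)=\big(e+(z-1)p\big)\big(e+(z^{-1}-1)e_{11}\big)\in\SL(n+1,\mathbb C),
\qquad z=\exp(2\pi it). $$
Its first factor contributes $\pm v\exp(\pm u)$ to the Chern character, and
its second factor $\mp v$. Thus $\deg b=\pm1$.
\par\smallskip
$\bullet$ Let $R\map C^\infty(M,\mathbb C)$ be a homomorphism of
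$k$-algebras. To a word $w=\prod_l x_{i_lj_l}(r_l)$ attach the path
$\gamma_w=\prod_l t_{i_lj_l}(tr_l)$, $0\le t\le 1$. If $w$ represents
$\eta\in K_2(m,R)$, then $\gamma_w$ is a loop. The Chern--Weil formula for
$\ch_2$, identity \eqref{PW} over $R[t]$ and Stokes' theorem give
\begin{equation}\label{period}
\deg\gamma_w=\pm\frac1{24\pi^2}\int_{\CP^1\times[0,1]}\theta(\gamma_w)
=\pm\frac1{4\pi^2}\int_{\CP^1}\omega(\eta).
\end{equation}
So the parity of $\deg\gamma_w$ is determined by $\omega(\eta)$. It remains
to find $R$ and a word $w$, representing an element $\xi\in K_2(n+1,R)$,
with $\gamma_w$ homotopic to $b$.
\par\smallskip
$\bullet$ Over a commutative local ring the special linear group is
elementary. Apply this to the generic matrix $g$ over the local ring of the
variety $\SL_{n+1}$ at $e$. We obtain $f\in k[\SL_{n+1}]$ with $f(e)\neq 0$,
and a word $w(g)$ with parameters in $k[\SL_{n+1}][1/f]$, such that
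$\varphi(w(g))=g$. After replacing $w(g)$ by $w(g)w(e)^{-1}$, the path
$\gamma_{w(e)}$ is constant.

Choose an integer $\nu$ so large that $f(b(p,t)^{-1}b(p,t'))\neq 0$ whenever
$p\in M$ and $|t-t'|\le 1/\nu$. Put $t_l=l/\nu$ and
$g_l=b(p,t_{l-1})^{-1}b(p,t_l)$ for $1\le l\le\nu$. As $k$ contains all
roots of unity, $g_l\in\SL(n+1,k[Y])$. Let $R$ be obtained from $k[Y]$ by
inverting all $f(g_l)$. These functions have no zeros on $M$, so $R$ maps to
$C^\infty(M,\mathbb C)$. Since $g_1\cdots g_\nu=e$, the word
$w=w(g_1)\cdots w(g_\nu)$ represents an element $\xi\in K_2(n+1,R)$.

For $t_{l-1}\le\tau\le t_l$ let $\Phi(p,\tau,t)$ be the path attached to the
word
$$ w(g_1)\cdots w(g_{l-1})\,w\big(b(p,t_{l-1})^{-1}b(p,\tau)\big). $$
Because $\gamma_{w(e)}$ is constant, $\Phi$ is continuous on
$M\times[0,1]^2$. It equals $e$ for $\tau=0$ and for $t=0$, while
$\Phi(p,\tau,1)=b(p,\tau)$ and $\Phi(p,1,t)=\gamma_w(p,t)$. Hence the loops
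$\gamma_w$ and $b$ are homotopic, and $\deg\gamma_w$ is odd. By
\eqref{period}, $\omega(\xi)\neq\omega(\eta)$ for all $\eta\in K_2(n,R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unstable}]
Take $R$ and $\xi$ from Lemma~\ref{top}, and let $W$ be the $k$-span of
$\omega(K_2(n+1,R))$. Choose a smooth projective compactification $Z$ of
$\operatorname{Spec}R$, and let $\Delta$ be the sum of the prime divisors at
infinity. The group $K_2(k(Z))$ is generated by Steinberg symbols, see
\cite{Milnor}. So by \eqref{values} the forms in $W$ have poles of order at
most two along every prime divisor of $Z$. They are regular on
$\operatorname{Spec}R$. Hence $W\subseteq H^0(Z,\Omega^2_Z(2\Delta))$, and
$W$ is finite-dimensional.

The module $\Omega^2_R$ is projective and $R$ has zero Jacobson radical. So
the submodules $\mathfrak m\Omega^2_R$, for $\mathfrak m$ maximal, have zero
intersection. Since $\dim W<\infty$, there is a finite product $I$ of
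distinct maximal ideals with $W\cap I\Omega^2_R=0$. Note that $R/I\cong k^r$.

By Lemma~\ref{pres}, the form $\omega(\xi)$ defines an element of $Q(n,I,I)$
with trivial image in $Q(n+1,I,I)$. If this element were trivial, then for
some $\eta\in K_2(n,R)$ we would have
$\omega(\xi)-\omega(\eta)\in W\cap I\Omega^2_R=0$. This contradicts
Lemma~\ref{top}.
\end{proof}


\section{Final remarks}

None of the hypotheses of Theorem~\ref{main} can be dropped.
\par\smallskip
$\bullet$ Formula \eqref{formula} fails for $n=2$. The group
$G=E(2,\mathbb F_2)$ is symmetric on three letters, so
$[[G,G],[G,G]]=1\neq[G,G]$.
\par\smallskip
$\bullet$ One factor has to be elementary. Over a commutative ring
$\GL(n,R)$ is standard of level $R$, but $\GL(n,R)/E(n,R)$ can be
non-abelian \cite{vdK89,Bak}.
\par\smallskip
$\bullet$ Standardness is the case $m=2$ of the conclusion, and it is not
automatic. By Gerasimov \cite{Gerasimov}, $E(n,R)$ need not be normal in
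$\GL(n,R)$. In particular, $n-1$ cannot be replaced by $n$ in
Corollary~\ref{elem}.
\par\smallskip
Theorem~\ref{unstable} answers the question on dependence on $n$ in
\cite{VZ}, Problem~2. We do not obtain a presentation of $Q(n,A,B)$ for
arbitrary ideals. Lemma~\ref{pres} shows that any such presentation has to
account for the image of the unstable group $K_2(n,R)$ in differential forms.

For unitary groups we have dealt with elementary factors only.

\begin{problem}
Does the analogue of Theorem~$\ref{main}$ hold for standard subgroups of
Bak's unitary groups over an arbitrary form ring, for all $n\ge 3$?
\end{problem}


\end{document}
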